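\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large \bf Tur\'an Inequalities for the Number of\\[5pt] Unlabeled Graphs and Hypergraphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
The number $g(n,k)$ of unlabeled graphs with $n$ vertices and $k$ edges is known to be unimodal in $k$. We determine, for large $n$, where it is log-concave. Apart from boundedly many initial terms, the sequence is strictly log-convex up to an index $\frac12 n\log n-(0.275\ldots+o(1))\sqrt{n\log n}$, and strictly log-concave from there to the middle. We also find the threshold for the Tur\'an inequality of every order, with its second term, and we prove all of these results for $r$-uniform hypergraphs. The proofs rest on an expansion of $g(n,k)$ into binomial coefficients with nonnegative weights.

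\vskip 6mm

\section{Introduction}

This paper is concerned with log-concavity and its higher order analogues for the numbers that count unlabeled graphs by edges. A positive sequence $\{\alpha_k\}$ is log-concave at $k$ if
\begin{equation}\label{lc}
\alpha_k^2\ge \alpha_{k-1}\alpha_{k+1},
\end{equation}
and log-convex at $k$ if the reverse inequality holds. This is the first of the Tur\'an inequalities. The next one is
\begin{equation}\label{cubic}
4(\alpha_k^2-\alpha_{k-1}\alpha_{k+1})(\alpha_{k+1}^2-\alpha_k\alpha_{k+2})\ge(\alpha_k\alpha_{k+1}-\alpha_{k-1}\alpha_{k+2})^2 .
\end{equation}
Both are statements about the Jensen polynomials
\[
J^{d,k}(X)=\sum_{i=0}^d\binom di\alpha_{k+i}X^i .
\]
Call a real polynomial hyperbolic when it has no nonreal zero. Then \eqref{lc} and \eqref{cubic} say that $J^{2,k-1}$ and $J^{3,k-1}$ are hyperbolic, and the hyperbolicity of $J^{d,k-1}$ is known as the Tur\'an inequality of order $d$.

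For a counting sequence one wants to know where these inequalities begin to hold. In the case of the partition function, Nicolas \cite{Nicolas} and DeSalvo and Pak \cite{DP} answered this for $d=2$, and Chen, Jia and Wang \cite{CJW} for $d=3$. Griffin, Ono, Rolen and Zagier \cite{GORZ} showed that every order holds eventually, because the rescaled Jensen polynomials tend to Hermite polynomials.

We study the same question for graphs and hypergraphs. Fix $r\ge2$, and write $N_u=\binom ur$ and $N=N_n$. Let $g(n,k)$ be the number of isomorphism classes of $r$-uniform hypergraphs with $n$ vertices and $k$ edges. Graphs are the case $r=2$. For instance, the graphs on six vertices give the sequence
\[
1,\,1,\,2,\,5,\,9,\,15,\,21,\,24,\,24,\,21,\,15,\,9,\,5,\,2,\,1,\,1 .
\]
Taking complements shows that $g(n,k)=g(n,N-k)$. A theorem of Livingstone and Wagner \cite{LW} implies that $g(n,k)$ is unimodal in $k$; see also Stanley's survey \cite{Stanley}. The labeled counts $\binom Nk$ are log-concave, but the sequence above fails \eqref{lc} at two places near each end. This raises the following problem.

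\begin{prob}\label{problem}
For which $k$ is $g(n,k)$ log-concave? From which point on does it satisfy the Tur\'an inequality of order $d$?
\end{prob}

We know of no earlier answer to Problem \ref{problem}, nor of a printed conjecture as to what the answer should be. The closest work is on the asymptotic enumeration of graphs. Improving on Oberschelp \cite{Ober}, Wright \cite{Wright1} proved for $r=2$ that $g(n,k)\sim\binom Nk/n!$ if and only if $\min(k,N-k)/n-\frac12\log n\to\infty$. The range near and below $k=\frac12n\log n$, where isolated vertices become important, was studied by Wright \cite{Wright2} and {\L}uczak \cite{Luczak}. The classical estimates are enough for dense graphs, as we recall in Lemma \ref{dense}. In general, however, the two sides of \eqref{lc} differ only by a factor $1+O(1/k)$, which a first order asymptotic formula cannot detect.

We solve Problem \ref{problem} for every $r$ and all large $n$. In place of a long asymptotic expansion, we use an exact formula in which every term is nonnegative and depends on $k$ only through a binomial coefficient. Let
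\[
\theta_m=\sum_{i=0}^m\frac{(-1)^i}{i!}
\]
be the proportion of derangements among the permutations of $m$ letters. Thus $\theta_0=1$, $\theta_1=0$, $\frac13\le\theta_m\le\frac12$ for $m\ge2$, and $\theta_m\to1/e$.

\begin{thm}\label{thm-exp}
There are numbers $c_n(u,j)\ge0$, independent of $k$, such that
\begin{equation}\label{expansion}
g(n,k)=\sum_{u=0}^n\sum_{j=0}^k\frac{c_n(u,j)}{u!}\binom{N_u}{k-j}.
\end{equation}
Moreover $c_n(u,0)=\theta_{n-u}$, and there is a constant $C=C(r)$ with
\begin{equation}\label{cbound}
c_n(u,j)\le\bigl(C\max(u,j)^{r-3/2}\bigr)^j\qquad(j\ge1).
\end{equation}
\end{thm}

The behavior of \eqref{expansion} is governed by the parameter
\begin{equation}\label{defx}
x(n,k)=\frac{rk-n\log n}{\sqrt{n\log n}} .
\end{equation}
For real $a$, let $\xi_a$ be a standard normal random variable conditioned to be at least $a$, and let $V(a)$ be its variance. The function $V$ decreases strictly from $1$ to $0$. From Theorem \ref{thm-exp} we derive the following estimate.

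\begin{thm}\label{thm-ratio}
As $k\to\infty$, uniformly for all $n$ with $k\le N/2$,
\[
\frac{g(n,k-1)\,g(n,k+1)}{g(n,k)^2}=1+\left(\frac1k+\frac1{N-k}\right)\Bigl(rV\bigl(x(n,k)\bigr)-1+o(1)\Bigr).
\]
\end{thm}

For $n\ge rk$, the number $g(n,k)$ equals the number $g(k)$ of $r$-uniform hypergraphs with $k$ edges and no isolated vertices. Taking $n=r(k+1)$ in Theorem \ref{thm-ratio} gives
\begin{equation}\label{free}
\frac{g(k-1)\,g(k+1)}{g(k)^2}=1+\frac{r-1+o(1)}{k},
\end{equation}
so $g(k)$ is eventually strictly log-convex. For finite $n$ there is a single passage from log-convexity to log-concavity.

\begin{thm}\label{thm-lc}
Let $a_{r,2}$ be the solution of $V(a)=1/r$. There is a constant $k_0=k_0(r)$, and for each large $n$ there is an integer
\[
L(n)=\frac1r\,n\log n+\left(\frac{a_{r,2}}r+o(1)\right)\sqrt{n\log n},
\]
such that
\begin{align*}
g(n,k)^2&<g(n,k-1)\,g(n,k+1)&&\text{for }k_0\le k<L(n),\\
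g(n,k)^2&>g(n,k-1)\,g(n,k+1)&&\text{for }L(n)<k<N-L(n).
\end{align*}
\end{thm}

For higher orders, let $J_n^{d,k}$ be the Jensen polynomials of the sequence $\alpha_k=g(n,k)$. Let $K_{r,d}(n)$ be the least $K\ge0$ such that $J_n^{d,k}$ is hyperbolic whenever $K\le k\le N-d-K$. The Hermite polynomials $\He_d$ are normalized by $e^{tY-t^2/2}=\sum_{d\ge0}\He_d(Y)t^d/d!$.

\begin{thm}\label{thm-turan}
For $d\ge2$, there is a largest real number $a=a_{r,d}$ for which the polynomial
\begin{equation}\label{defQ}
Q(a,Y)=\int_a^\infty\He_d(Y-\sqrt r\,s)\,e^{-s^2/2}\,{\rm d}s
\end{equation}
in $Y$ has a multiple zero. As $n\to\infty$,
\[
K_{r,d}(n)=\frac1r\,n\log n+\left(\frac{a_{r,d}}r+o(1)\right)\sqrt{n\log n}.
\]
Furthermore, $a_{r,2}<a_{r,3}<\cdots$ and $a_{r,d}\to\infty$ as $d\to\infty$.
\end{thm}

The two definitions of $a_{r,2}$ agree, and $a_{r,3}$ is the largest root of $4(1-rV(a))^3=r^3V'(a)^2$. Numerically, $a_{2,2}\approx-0.551$ and $a_{2,3}\approx0.33$; these values play no part in the proofs. For graphs, then, log-concavity begins a little before $\frac12n\log n$ edges and \eqref{cubic} a little after.

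The remaining sections are arranged as follows. Section 2 studies the polynomials \eqref{defQ}, which replace the Hermite polynomials near the threshold. In Section 3 we prove Theorem \ref{thm-exp} and estimate the terms of \eqref{expansion}. Section 4 describes $g(n,k)$ locally in $k$ and proves Theorem \ref{thm-ratio}. Theorems \ref{thm-lc} and \ref{thm-turan} are deduced in Section 5, and Section 6 lists some questions that we leave open. Throughout, $b=\sqrt r$, and implied constants may depend on $r$, $d$ and an exponent $A$, but not on $n$ or $k$.

\section{The limiting polynomials}

For real $a$ put $\eta_a=\xi_a-\max(a,0)$. The density of $\eta_a$ is proportional to
\begin{equation}\label{density}
\exp\left(-\max(a,0)\,y-\frac{y^2}2\right)\qquad\text{on}\quad y\ge\min(a,0).
\end{equation}
Let $\eta_{-\infty}$ be standard normal and let $\eta_\infty=0$. The moments of $\eta_a$ are then continuous on $[-\infty,\infty]$. In particular $V$ extends continuously, with $V(-\infty)=1$ and $V(\infty)=0$. For $a\in[-\infty,\infty]$ define
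\begin{equation}\label{defH}
\begin{aligned}
F_a(t)&=e^{-t^2/2}\,\E\, e^{-bt\eta_a},\\
H_{d,a}(Y)&=\E\,\He_d(Y-b\eta_a)=\sum_{j=0}^d\binom djF_a^{(j)}(0)\,Y^{d-j}.
\end{aligned}
\end{equation}
The polynomial $H_{d,a}$ is monic, $H_{d,a}'=dH_{d-1,a}$, and $H_{d,\infty}=\He_d$. For real $a$, it is a positive multiple of a translate of $Q(a,\cdot)$.

The inequality $V'<0$ in the next lemma is due to Sampford \cite{Sampford}. We include a short proof.

\begin{lem}\label{lem-V}
For $a\in[-\infty,\infty]$ we have $(\log F_a)''(0)=rV(a)-1$. For real $a$,
\[
(\log F_a)'''(0)=b^3V'(a)<0 .
\]
\end{lem}

\begin{proof}
The cases $a=\pm\infty$ are immediate, so let $a$ be real. Weighting the law of $\xi_a$ by $e^{-bt\xi_a}$ gives the law of $\xi_{a+bt}-bt$. Hence $(\log F_a)''(t)=rV(a+bt)-1$ for real $t$, and both identities follow.

Let $\lambda(a)=\E\,\xi_a=e^{-a^2/2}/\int_a^\infty e^{-s^2/2}{\rm d}s$ and $\mu(a)=\lambda(a)-a$. Both are positive. Direct calculation gives $\lambda'=\lambda\mu$ and $V=1-\lambda\mu$, so $\mu'=-V<0$. Therefore
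\[
\E(\xi_a-a)^2=2\int_0^\infty\mu(a+s)\,\mathbb P(\xi_a>a+s)\,{\rm d}s<2\mu(a)^2,
\]
that is, $V<\mu^2$. It follows that $V'=-\lambda(\mu^2-V)<0$.
\end{proof}

With $Z=Y-b\,\E\,\eta_a$, Lemma \ref{lem-V} gives, for real $a$,
\begin{equation}\label{H23}
H_{2,a}=Z^2+rV(a)-1,\qquad H_{3,a}=Z^3+3(rV(a)-1)Z+b^3V'(a).
\end{equation}
The equations for $a_{r,2}$ and $a_{r,3}$ in the introduction express the vanishing of the two discriminants.

\begin{lem}\label{lem-H}
For each $d\ge2$ the number $a_{r,d}$ exists, and the following hold.
\begin{itemize}
\item[\rm(i)] If $a_{r,d}<a\le\infty$, then $H_{d,a}$ has $d$ distinct real zeros.
\item[\rm(ii)] If $a<a_{r,d}$ is sufficiently close to $a_{r,d}$, then $H_{d,a}$ has a nonreal zero.
\item[\rm(iii)] The sequence $a_{r,d}$ is strictly increasing in $d$ and tends to infinity.
\end{itemize}
\end{lem}

\begin{proof}
The zeros of $\He_d$ are real and simple, so the same is true of $H_{d,a}$ for large $a$. For $a$ near $-\infty$, the polynomial $H_{2,a}$ is not hyperbolic by \eqref{H23}, and hence neither is $H_{d,a}$, by Rolle's theorem. As $a$ varies, zeros can leave the real line only through a multiple zero. So the set of real $a$ for which there is a multiple zero is nonempty, closed and bounded above. Its maximum $a^*=a_{r,d}$ satisfies (i), and $H_{d,a^*}$ is hyperbolic.

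To prove (ii) we work with $Q$, which is an entire function of $(a,Y)$. Write $h=\He_d$. Then
\begin{equation}\label{Qa}
Q_a=-e^{-a^2/2}h(Y-ba),
\end{equation}
where subscripts denote partial derivatives. Insert Hermite's equation $h''(v)-vh'(v)+d\,h(v)=0$, at $v=Y-bs$, into \eqref{defQ} and integrate by parts once. This gives
\begin{equation}\label{ode}
(r-1)Q_{YY}+YQ_Y-d\,Q=b\,e^{-a^2/2}h'(Y-ba).
\end{equation}
Let $Y_0$ be any zero of $Q(a^*,\cdot)$ of multiplicity $m\ge2$. It is real.

Suppose first that $h(Y_0-ba^*)=0$. Then $q=e^{-(a^*)^2/2}h'(Y_0-ba^*)$ is nonzero. At the point $(a^*,Y_0)$, equations \eqref{Qa} and \eqref{ode} give
\[
Q=Q_a=Q_Y=0,\qquad Q_{aa}=bq,\qquad Q_{aY}=-q,\qquad Q_{YY}=\frac{bq}{r-1}.
\]
The Hessian has determinant $q^2/(r-1)>0$, so $(a^*,Y_0)$ is an isolated zero of $Q$ in $\mathbb R^2$. But for $a$ slightly larger than $a^*$, the polynomial $Q(a,\cdot)$ has zeros near $Y_0$, and they are real by (i). This is a contradiction.

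Hence $Q_a(a^*,Y_0)\ne0$. As $a\to a^*$, the $m$ zeros near $Y_0$ therefore have the form $Y_0+(1+o(1))\zeta$, where $\zeta$ runs over the $m$-th roots of $c(a-a^*)$ for a real constant $c\neq0$. They are all real for $a>a^*$, which forces $m=2$ and $c>0$. For $a<a^*$ they are then nonreal, and (ii) follows.

Rolle's theorem and (i) give $a_{r,d-1}\le a_{r,d}$ for $d\ge3$. If equality held, the derivative of the hyperbolic polynomial $H_{d,a^*}$ would have a multiple zero. Then $H_{d,a^*}$ would have a zero of multiplicity at least three, which we have just excluded.

Finally, suppose that some real $a$ exceeds every $a_{r,d}$. The polynomials
\[
\left(\frac td\right)^dH_{d,a}\left(\frac dt\right)=\sum_{j=0}^d\binom djF_a^{(j)}(0)\left(\frac td\right)^j
\]
are then hyperbolic, and they tend to $F_a$ locally uniformly. By Hurwitz's theorem $F_a$ has no nonreal zero, and it is positive on the real line. As $F_a$ is entire of order at most two, Hadamard's theorem shows that $\log F_a$ is a polynomial of degree at most two. This contradicts Lemma \ref{lem-V}.
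\end{proof}

\section{Proof of Theorem \ref{thm-exp} and bounds for its terms}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
By Burnside's lemma, $n!\,g(n,k)$ is the number of pairs $(G,\gamma)$, where $G$ is a hypergraph on $\{1,\dots,n\}$ with $k$ edges and $\gamma$ is an automorphism of $G$. Given such a pair, divide the vertices into three sets: the set $U$ of fixed points of $\gamma$, the set $S$ of moved vertices that lie in some edge, and the set $I$ of moved vertices that are isolated. Then $\gamma$ acts on each of $S$ and $I$ as a derangement. The edges inside $U$ are unrestricted. The other edges form a $\gamma$-invariant family of subsets of $U\cup S$, each of which meets $S$, and together they cover $S$.

For fixed disjoint sets $U$ and $S$ of sizes $u$ and $s$, let $\alpha(u,s,j)$ be the number of ways to choose a derangement of $S$ together with such a family of $j$ edges. There are $n!/(u!\,s!\,(n-u-s)!)$ choices of the three sets. Hence \eqref{expansion} holds with
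\[
c_n(u,j)=\sum_{s=0}^{n-u}\theta_{n-u-s}\,\frac{\alpha(u,s,j)}{s!}.
\]
Since the family covers $S$, only $s\le rj$ contributes. In particular $c_n(u,0)=\theta_{n-u}$.

Now let $j\ge1$ and $s\le rj$, and put $m=\max(u,rj)$ and $z=m^{3/2-r}\le1$. Fix the derangement $\gamma$ of $S$, extended by the identity on $U$. At most $s(2m)^{r-1}$ of the $r$-subsets of $U\cup S$ meet $S$. One that is fixed by $\gamma$ contains two distinct points $v\in S$ and $\gamma(v)$, so at most $s(2m)^{r-2}$ of them are fixed. An invariant family $\mathcal E$ is a union of orbits, and therefore
\[
\sum_{\mathcal E}z^{|\mathcal E|}\le(1+z)^{s(2m)^{r-2}}(1+z^2)^{s(2m)^{r-1}}\le\exp(2^rs).
\]
Thus $\alpha(u,s,j)\le s!\exp(2^rs)\,m^{(r-3/2)j}$. Summing over $s\le rj$ gives \eqref{cbound}.
\end{proof}

Put $\varepsilon=1/(10r)$. In the next two lemmas we assume that $k$ is large and
\begin{equation}\label{sparse}
k\le n^{1+\varepsilon}.
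\end{equation}
Define
\[
t_u=\frac1{u!}\binom{N_u}k,\qquad\varphi(v)=\frac{rk}v-\log v .
\]
The function $\varphi$ is decreasing. Let $u_0$ be its zero, so that $u_0\log u_0=rk$, and set
\begin{equation}\label{params}
w=\min(n,\lfloor u_0\rfloor),\qquad\sigma=\frac w{\sqrt{rk}},\qquad\beta=\sigma\varphi(w)\ge0,\qquad y_u=\frac{w-u}\sigma .
\end{equation}
By \eqref{sparse} we have $k^{1-\varepsilon}\le w\ll k/\log k$, and hence $k^{2/5}\le\sigma\le k^{1/2}$. Adding isolated vertices shows that
\begin{equation}\label{gtw}
g(n,k)\ge g(w,k)\ge t_w .
\end{equation}
Let $\W$ be the set of integers $u\le n$ with $|y_u|\le\log k$.

\begin{lem}\label{lem-t}
If $w<n$, then $\beta\le2/\sigma$. Uniformly for $u\in\W$,
\begin{equation}\label{gauss}
\log\frac{t_u}{t_w}=-\beta y_u-\left(\frac12+O\Bigl(\frac1{\log k}\Bigr)\right)y_u^2+o(1),
\end{equation}
and $t_u\le2t_w\exp(-y_u^2/3)$. For every fixed $A>0$,
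\begin{equation}\label{tail}
\sum_{\substack{k^{1-2\varepsilon}\le u\le n\\ |y_u|>\frac12\log k}}t_u\ll k^{-A}t_w .
\end{equation}
\end{lem}

\begin{proof}
Let $u\ge k^{1-2\varepsilon}$, so that $u\ge k^{9/10}$. Since $N_{u+1}/N_u=1+r/(u-r+1)$ and $N_u\gg u^2$,
\begin{align}
\log\frac{t_{u+1}}{t_u}&=\sum_{i=0}^{k-1}\log\left(1+\frac{N_{u+1}-N_u}{N_u-i}\right)-\log(u+1)\nonumber\\
&=\varphi(u)+O\left(\frac1u+\frac k{u^2}+\frac{k^2}{u^3}\right)=\varphi(u)+O(k^{-7/10}).\label{step}
\end{align}
For real $v$ with $|v-w|\le\sigma\log k$ we have
\begin{equation}\label{phiprime}
\varphi'(v)=-\frac{rk}{v^2}-\frac1v=-\frac1{\sigma^2}\left(1+O\Bigl(\frac1{\log k}\Bigr)\right).
\end{equation}
If $w<n$, then $0\le u_0-w<1$, and \eqref{phiprime} gives $\beta\le2/\sigma$.

Sum \eqref{step} between $u$ and $w$, using \eqref{phiprime}. We obtain \eqref{gauss}, with $O(|y_u|/\sigma+\sigma|y_u|k^{-7/10})=o(1)$ as its last term. The case $y_u<0$ occurs only when $w<n$, so $-\beta y_u\le o(1)$ throughout $\W$. This gives the stated bound for $t_u$.

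By \eqref{step}, \eqref{phiprime} and the monotonicity of $\varphi$, we have $t_u\le t_{u+1}$ when $k^{1-2\varepsilon}\le u\le w-\frac12\sigma\log k$. Likewise $t_{u+1}\le\exp(-k^{-1/2})\,t_u$ when $w+\frac12\sigma\log k\le u<n$. On either side of $w$, the sum in \eqref{tail} is therefore at most $k$ times its term nearest to $w$. That term is at most $2t_w\exp(-(\log k)^2/12)$, which proves \eqref{tail}.
\end{proof}

Let $T(u,j)$ denote the term of \eqref{expansion} with indices $u$ and $j$.

\begin{lem}\label{lem-T}
For $k^{1-2\varepsilon}\le u\le n$ and $0\le j\le k$,
\begin{equation}\label{Tbound}
T(u,j)\le k^{-j/4}\,t_u .
\end{equation}
For every fixed integer $A>0$, the terms with $j>4A+4$ or $|y_u|>\frac12\log k$ have sum $O(k^{-A}g(n,k))$.
\end{lem}

\begin{proof}
Let $u\ge k^{1-2\varepsilon}$. Then $N_u\ge2k$, so
\[
\binom{N_u}{k-j}\le\binom{N_u}k\left(\frac{2k}{N_u}\right)^j .
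\]
Also $k\max(u,k)^{r-3/2}u^{-r}\le k^{-3/10}$. Together with \eqref{cbound} and $\theta_{n-u}\le1$, this gives \eqref{Tbound}. By Lemma \ref{lem-t}, the sum of $t_u$ over $k^{1-2\varepsilon}\le u\le n$ is $O(kt_w)$. Hence \eqref{Tbound}, \eqref{tail} and \eqref{gtw} dispose of all the terms in question with $u\ge k^{1-2\varepsilon}$.

If $u<k^{1-2\varepsilon}$, then $N_u\le k^{r-1/5}$, and so
\[
\binom{N_u}{k-j}\le\left(\frac{N_u}k\right)^{k-j}\frac{k^{k-j}}{(k-j)!}\le e^k\,k^{(r-6/5)(k-j)} .
\]
By \eqref{cbound}, these terms have sum at most $e^{O(k)}k^{(r-6/5)k}$. On the other hand, $N_w\gg k^{r-1/10}$ and $w!\le u_0^{u_0}=e^{rk}$, so
\[
t_w\ge\frac{(N_w/k)^k}{w!}\ge e^{-O(k)}k^{(r-11/10)k}.
\]
In view of \eqref{gtw}, the terms with $u<k^{1-2\varepsilon}$ are negligible as well.
\end{proof}

When $k$ is larger, a single term suffices. For graphs, estimates of the following kind go back to Oberschelp \cite{Ober} and Wright \cite{Wright1}.

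\begin{lem}\label{dense}
For every fixed $A>0$ and $\frac12n^{1+\varepsilon}\le k\le\frac23N$,
\[
g(n,k)=\frac1{n!}\binom Nk\bigl(1+O(k^{-A})\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $n$ is large. Let $\gamma$ be a permutation that moves $s\ge2$ vertices, and let $M$ be the number of $r$-sets that it moves. If $\gamma(v)\ne v$, every $r$-set containing $v$ but not $\gamma(v)$ is moved. Thus $M\ge\frac sr\binom{n-2}{r-1}$.

Choose each $r$-set as an edge independently with probability $p=k/N$. For $\ell\ge2$ we have $p^\ell+(1-p)^\ell\le(p^2+(1-p)^2)^{\ell/2}$. So the random hypergraph is $\gamma$-invariant with probability at most
\[
\bigl(1-2p(1-p)\bigr)^{M/2}\le e^{-pM/3}\le e^{-sk/(6n)} .
\]
Its most likely number of edges is $k$, which therefore has probability at least $1/(N+1)$. Hence $\gamma$ fixes at most $(N+1)e^{-sk/(6n)}\binom Nk$ hypergraphs with $k$ edges. At most $n^s$ permutations move exactly $s$ vertices. By Burnside's lemma, the relative error is at most $(N+1)\sum_{s\ge2}(ne^{-n^\varepsilon/12})^s=O(k^{-A})$.
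\end{proof}

\section{Proof of Theorem \ref{thm-ratio}}

Put
\[
\delta=\left(\frac1k+\frac1{N-k}\right)^{1/2}.
\]
We shall show that consecutive values of $g(n,k)$ are, up to a very small error, values of a holomorphic function close to $F_a$. All finite differences are then controlled at once.

\begin{prop}\label{local}
Fix $d\ge2$. Let $(n,k)$ run through a sequence with $k\to\infty$, $k\le N/2$ and $x(n,k)\to a\in[-\infty,\infty]$. Then there are numbers $G,\rho>0$ and functions $F$ holomorphic on $|t|\le1$, all depending on $(n,k)$, such that $F\to F_a$ uniformly on $|t|\le1$ and
\begin{equation}\label{interp}
g(n,k+i)=G\rho^i\bigl(F(i\delta)+O(\delta^{d+1})\bigr)\qquad(0\le i\le d).
\end{equation}
\end{prop}

\begin{proof}
We extend binomial coefficients to complex arguments by means of the Gamma function. If $m=\min(\kappa,M-\kappa)$ is large and $|z|\le2\sqrt m$, then Stirling's formula gives
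\begin{equation}\label{stirling}
\binom M{\kappa+z}=\binom M\kappa\exp\left(z\log\frac{M-\kappa}\kappa-\frac{z^2}2\Bigl(\frac1\kappa+\frac1{M-\kappa}\Bigr)+O(m^{-1/2})\right).
\end{equation}
Take $A=d+1$, so that $k^{-A}\le\delta^{d+1}$. By splitting the sequence, we may treat two cases separately.

If $k+d>n^{1+\varepsilon}$, then $a=\infty$. Set
\[
G=\frac1{n!}\binom Nk,\qquad\rho=\frac{N-k}k,\qquad F(t)=\rho^{-t/\delta}\binom N{k+t/\delta}\Big/\binom Nk .
\]
Then $F\to e^{-t^2/2}=F_\infty$ by \eqref{stirling}, and \eqref{interp} follows from Lemma \ref{dense}.

From now on let $k+d\le n^{1+\varepsilon}$. In the notation \eqref{params}, set
\[
G=\sum_{u\in\W}\theta_{n-u}t_u,\qquad\rho=\frac{N_w}k,
\]
\[
F(t)=\frac{\rho^{-t/\delta}}G\sum_{u\in\W}\sum_{j=0}^{4A+4}\frac{c_n(u,j)}{u!}\binom{N_u}{k-j+t/\delta}.
\]
Replacing $k$ by $k+i$ changes $w$ by $O(1)$ and $\sigma$ by a factor $1+o(1)$. So Lemma \ref{lem-T}, applied with $k+i$ in place of $k$, shows that
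\[
G\rho^iF(i\delta)=g(n,k+i)\bigl(1+O(k^{-A})\bigr).
\]
It remains to prove that $F\to F_a$. This makes $F$ bounded, and \eqref{interp} then follows.

For $u\in\W$ we have $u/w=1-y_u/\sqrt{rk}$ and $N\ge N_u\gg k^{19/10}$. Hence $\delta\sqrt k=1+O(k^{-9/10})$ and, for bounded $j$,
\[
\log\frac{N_u-k+j}{k-j}=\log\rho+r\log\frac uw+O(k^{-9/10})=\log\rho-\frac{b\,y_u}{\sqrt k}+O(k^{-9/10}).
\]
Thus \eqref{stirling} yields
\begin{equation}\label{Fmix}
F(t)=\frac1G\sum_{u\in\W}\sum_{j=0}^{4A+4}T(u,j)\exp\left(-bty_u-\frac{t^2}2+o(1)\right),
\end{equation}
with $o(1)$ uniform in $u$, $j$ and $|t|\le1$. We claim that
\begin{equation}\label{claim}
\sum_{u\in\W}t_ue^{b|y_u|}\ll G
\qquad\text{and}\qquad
\frac1G\sum_{u\in\W}\theta_{n-u}t_ue^{-bty_u}\to\E\,e^{-bt\eta_a},
\end{equation}
the latter uniformly for $|t|\le1$. By the first assertion and \eqref{Tbound}, the terms of \eqref{Fmix} with $j\ge1$ contribute $O(k^{-1/4})$, and the $o(1)$ in the exponent contributes $o(1)$. The second assertion then gives $F\to F_a$.

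To prove \eqref{claim}, we first check that
\begin{equation}\label{limits}
\beta\to\max(a,0),\qquad y_n\to\min(a,0).
\end{equation}
Write $x=x(n,k)$. Along the terms with $x\ge0$, we have $w=n$, $y_n=0$ and
\[
\beta=\frac{rk-n\log n}{\sqrt{rk}} .
\]
If $a$ is finite, then $rk\sim n\log n$ and $\beta\to a$. If $a=\infty$, then $\beta\ge\min(x/\sqrt2,\sqrt{rk}/2)\to\infty$.

Along the terms with $x<0$, we have $w=\lfloor u_0\rfloor<n$, so $\beta\to0$ by Lemma \ref{lem-t}. By the mean value theorem,
\[
n-u_0=\frac{|x|\sqrt{n\log n}}{1+\log v}\qquad\text{for some }v\in(u_0,n).
\]
Also $\sigma\le\sqrt{u_0/\log u_0}\le\sqrt{n/\log n}$. This gives $y_n\to-\infty$ if $a=-\infty$. If $a$ is finite, then $u_0\sim n$ and $\sigma\sim\sqrt{n/\log n}$, so $y_n\to a$. This proves \eqref{limits}.

Suppose that $a<\infty$. The points $y_u$ with $u\in\W$ fill the interval from $\max(y_n,-\log k)$ to $\log k$ with spacing $1/\sigma\to0$. We have $\theta_{n-u}=e^{-1}+o(1)$ except for $O(\sqrt\sigma)$ values of $u$. By Lemma \ref{lem-t} and dominated convergence,
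\[
\frac1{\sigma t_w}\sum_{u\in\W}\theta_{n-u}t_ue^{-bty_u}\to\frac1e\int_{\min(a,0)}^\infty\exp\left(-bty-\max(a,0)\,y-\frac{y^2}2\right){\rm d}y
\]
uniformly for $|t|\le1$, and $\sum_{u\in\W}t_ue^{b|y_u|}\ll\sigma t_w$. Taking $t=0$ shows that $G\asymp\sigma t_w$. Now \eqref{claim} follows from \eqref{density}.

Suppose finally that $a=\infty$. Then $w=n$, $y_u\ge0$ and $\beta\to\infty$. By \eqref{gauss}, we have $t_u\asymp t_n$ for $0\le n-u\le\sigma/\beta$, and $t_u\le2t_ne^{-\beta y_u}$ on $\W$. As $\theta_0=1$ and $\theta_m\ge\frac13$ for $m\ge2$, we get $G\gg t_n(1+\sigma/\beta)$. Summing geometric series, and using $ye^{-\beta y/4}\le4/\beta$, we find
\[
\sum_{u\in\W}t_ue^{by_u}\ll t_n\left(1+\frac\sigma\beta\right)\ll G,\qquad
\sum_{u\in\W}t_uy_ue^{by_u}\ll\frac G\beta .
\]
Since $|e^{-bty}-1|\le bye^{by}$ for $y\ge0$ and $|t|\le1$, and $\eta_\infty=0$, this proves \eqref{claim} in the last case.
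\end{proof}

Let $\Delta$ be the forward difference operator in $i$, and put
\[
f_i=\frac{g(n,k+i)}{G\rho^i}.
\]
For $i+j\le d$, the quantity $\delta^{-j}\Delta^jF(i\delta)$ is an average of values of $F^{(j)}$ on $[0,d\delta]$. By Cauchy's estimates, $F^{(j)}\to F_a^{(j)}$ uniformly near the origin. The error in \eqref{interp} is $o(\delta^j)$, and so
\begin{equation}\label{diff}
\delta^{-j}\Delta^jf_i\to F_a^{(j)}(0)\qquad(i+j\le d).
\end{equation}
Since $F_a(0)=1$, the same reasoning applies to $\log F$ on a small fixed disc. Writing
\[
D(k)=\log\frac{g(n,k-1)\,g(n,k+1)}{g(n,k)^2}
\]
and taking $d=3$, we obtain from Lemma \ref{lem-V} that
\begin{equation}\label{D2}
\delta^{-2}D(k+1)\to rV(a)-1
\end{equation}
and, when $a$ is finite,
\begin{equation}\label{D3}
\delta^{-3}\bigl(D(k+2)-D(k+1)\bigr)\to b^3V'(a)<0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-ratio}]
Every sequence of pairs $(n,k)$ with $k\to\infty$ and $k\le N/2$ has a subsequence along which $x(n,k)$ converges in $[-\infty,\infty]$. Replacing $k$ by $k-1$ does not alter the limit, and changes $\delta$ by a factor $1+o(1)$. As $V$ is continuous on $[-\infty,\infty]$, it follows from \eqref{D2} that
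\[
D(k)=\delta^2\bigl(rV(x(n,k))-1+o(1)\bigr)
\]
uniformly. Exponentiating proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{thm-lc} and Theorem \ref{thm-turan}}

\begin{proof}[Proof of Theorem \ref{thm-lc}]
Write $a^*=a_{r,2}$. By Lemma \ref{lem-V}, the function $rV-1$ is strictly decreasing and vanishes at $a^*$. Hence Theorem \ref{thm-ratio} provides a constant $k_0$ such that, for $k_0\le k\le N/2$,
\[
D(k)>0\ \text{ if }\ x(n,k)\le a^*-1,\qquad D(k)<0\ \text{ if }\ x(n,k)\ge a^*+1 .
\]
For large $n$, the sequence $D(k)$ is strictly decreasing on the range $|x(n,k)-a^*|\le2$. Otherwise we could choose a sequence of exceptions along which $x(n,k)$ converges to a finite limit, contrary to \eqref{D3}.

Let $L(n)$ be the least $k\ge k_0$ with $D(k)\le0$. Then $D(k)>0$ for $k_0\le k<L(n)$, and $D(k)<0$ for $L(n)<k\le N/2$. The symmetry $D(k)=D(N-k)$ extends the last inequality to all $k$ with $L(n)<k<N-L(n)$. Applying Theorem \ref{thm-ratio} at $L(n)-1$ and at $L(n)$ shows that $x(n,L(n))\to a^*$. By \eqref{defx}, this is the asserted formula for $L(n)$.
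\end{proof}

For higher orders we rescale the Jensen polynomials, following the idea of Griffin, Ono, Rolen and Zagier \cite{GORZ}. Here the limit is $H_{d,a}$ in place of a Hermite polynomial.

\begin{proof}[Proof of Theorem \ref{thm-turan}]
The assertions about the numbers $a_{r,d}$ are contained in Lemma \ref{lem-H}. Consider a sequence of pairs $(n,k)$ as in Proposition \ref{local}. With $\mathsf S=1+\Delta$ denoting the shift in $i$, we have
\begin{align*}
\frac1{G(-\delta)^d}\,J_n^{d,k}\left(-\frac{1+\delta Y}\rho\right)
&=\frac{\bigl(1-(1+\delta Y)\mathsf S\bigr)^d}{(-\delta)^d}\,f_0
=\left(Y\mathsf S+\frac\Delta\delta\right)^df_0\\
&=\sum_{j=0}^d\binom djY^{d-j}\,\delta^{-j}\Delta^jf_{d-j}.
\end{align*}
By \eqref{diff} and \eqref{defH}, this real polynomial tends coefficientwise to the monic polynomial $H_{d,a}(Y)$. Consequently $J_n^{d,k}$ is eventually hyperbolic if $H_{d,a}$ has $d$ distinct real zeros. It is eventually not hyperbolic if $H_{d,a}$ has a nonreal zero.

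Fix $a'>a_{r,d}$. We claim that, for large $n$, the polynomial $J_n^{d,k}$ is hyperbolic whenever $k\le N/2$ and $x(n,k)\ge a'$. If not, there is a sequence of exceptions with $x(n,k)\to a\in[a',\infty]$, contrary to Lemma \ref{lem-H}(i). By symmetry,
\[
J_n^{d,N-d-k}(X)=X^dJ_n^{d,k}(1/X),
\]
so these two polynomials are hyperbolic together. It follows that $\limsup_n x(n,K_{r,d}(n))\le a'$.

Next let $a''<a_{r,d}$ be close enough to $a_{r,d}$ for Lemma \ref{lem-H}(ii) to apply, and take
\[
k=\left\lfloor\frac{n\log n+a''\sqrt{n\log n}}r\right\rfloor .
\]
Then $x(n,k)\to a''$, so $J_n^{d,k}$ is not hyperbolic for large $n$. Since $k\le(N-d)/2$, we get $K_{r,d}(n)>k$. Hence $\liminf_n x(n,K_{r,d}(n))\ge a''$. Letting $a'$ and $a''$ tend to $a_{r,d}$ completes the proof.
\end{proof}

\section{Concluding Remarks}

Our results are asymptotic. We have computed neither the constant $k_0$ in Theorem \ref{thm-lc} nor how large $n$ has to be. Some initial terms must be excluded. For $r=2$, the numbers $g(k)$ of graphs with $k=0,1,2,\ldots$ edges are \cite[A000664]{OEIS}
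\[
1,\,1,\,2,\,5,\,11,\,26,\,68,\,177,\,497,\,1476,\,4613,\,\ldots,
\]
and $68^2>26\cdot177$. Thus $k_0(2)\ge7$. The tabulated values show no further exception up to $k=30$, and by \eqref{free} there are only finitely many. This suggests the following statement, which would allow $k_0(2)=7$ for large $n$.

\begin{con}
For $r=2$ and all $k\ge7$, we have $g(k)^2<g(k-1)\,g(k+1)$.
\end{con}

For $d\ge3$, Theorem \ref{thm-turan} locates the last failure of the Tur\'an inequality of order $d$ before the middle of the sequence. By Rolle's theorem and Theorem \ref{thm-lc}, the polynomial $J_n^{d,k}$ is not hyperbolic for $k_0-1\le k<L(n)-1$. Between these two points there is a range of length $O(\sqrt{n\log n})$ in which we have not ruled out a temporary return of hyperbolicity. We expect that none occurs.

\begin{con}
For all $r\ge2$ and $d\ge3$, the polynomial $H_{d,a}$ has a nonreal zero whenever $a<a_{r,d}$.
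\end{con}

It would also be of interest to find the rate of growth of $a_{r,d}$, and to let $d$ grow with $n$ in Theorem \ref{thm-turan}.

\begin{thebibliography}{99}

\bibitem{CJW} W.Y.C. Chen, D.X.Q. Jia and L.X.W. Wang, Higher order Tur\'an inequalities for the partition function, Trans. Amer. Math. Soc. 372 (2019) 2143--2165.

\bibitem{DP} S. DeSalvo and I. Pak, Log-concavity of the partition function, Ramanujan J. 38 (2015) 61--73.

\bibitem{GORZ} M. Griffin, K. Ono, L. Rolen and D. Zagier, Jensen polynomials for the Riemann zeta function and other sequences, Proc. Natl. Acad. Sci. USA 116 (2019) 11103--11110.

\bibitem{LW} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, Math. Z. 90 (1965) 393--403.

\bibitem{Luczak} T. {\L}uczak, How to deal with unlabeled random graphs, J. Graph Theory 15 (1991) 303--316.

\bibitem{Nicolas} J.-L. Nicolas, Sur les entiers $N$ pour lesquels il y a beaucoup de groupes ab\'eliens d'ordre $N$, Ann. Inst. Fourier 28 (1978) 1--16.

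\bibitem{Ober} W. Oberschelp, Kombinatorische Anzahlbestimmungen in Relationen, Math. Ann. 174 (1967) 53--78.

\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, sequences A000664 and A008406, https://oeis.org.

\bibitem{Sampford} M.R. Sampford, Some inequalities on Mill's ratio and related functions, Ann. Math. Statist. 24 (1953) 130--132.

\bibitem{Stanley} R.P. Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and geometry, Ann. New York Acad. Sci. 576 (1989) 500--535.

\bibitem{Wright1} E.M. Wright, Graphs on unlabelled nodes with a given number of edges, Acta Math. 126 (1971) 1--9.

\bibitem{Wright2} E.M. Wright, The number of unlabelled graphs with many nodes and edges, Bull. Amer. Math. Soc. 78 (1972) 1032--1034.

\end{thebibliography}

\end{document}
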